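# A short proof of the Dewan–Muirhead bounds on the one-arm exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewan and Muirhead proved that the one-arm exponent of a finite-range Gaussian percolation model is at most $d/3$. In the positively correlated planar case they proved that the critical one-arm probability is at least $cR^{-1/3}$. We derive both statements from two elementary lemmas about the ordinary exploration of a cluster. The proof uses no relative entropy, isoperimetry, differential inequality or interface algorithm. The same lemmas give their bounds for fields of unbounded range, two of them in improved form.

## 1. Results

Let $\mathbb X\in\{\mathbb R,\mathbb Z\}$ and $d\ge2$. Distances are in the sup-norm $|\cdot|$, and $\Lambda_R=\{x\in\mathbb X^d:|x|\le R\}$. Let $f=q\star W$, where $W$ is white noise on $\mathbb X^d$. We make the assumptions of [DM]:

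> The kernel $q\in L^2$ is invariant under sign changes and permutations of the coordinates, $\int q>0$, and $|q(x)|\le C|x|^{-\beta}$ for some $\beta>d$. If $\mathbb X=\mathbb R$, then also $q\in C^3$, its derivatives up to order three are in $L^2$, and $|\nabla q(x)|\le C|x|^{-\beta}$.

The *planar case* means that $\mathbb X^d=\mathbb R^2$ and $q\star q\ge0$.

Let $\theta_\ell(R)$ be the probability that a path in $\{f+\ell\ge0\}$ joins $\Lambda_1$ to $\{|x|\ge R\}$. Put
$$\theta(\ell)=\lim_{R\to\infty}\theta_\ell(R),\qquad \ell_c=\inf\{\ell:\theta(\ell)>0\},\qquad \eta_1=\liminf_{R\to\infty}\frac{-\log\theta_{\ell_c}(R)}{\log R}.$$

**Theorem 1** ([DM, Theorem 1.2]). *Suppose that $q$ has bounded support.*

*(i) We have $\eta_1\le d/3$.*

*(ii) In the planar case there is $c>0$ such that $\theta_{\ell_c}(R)\ge cR^{-1/3}$ for all $R\ge1$.*

### Previous work

For Bernoulli percolation, (i) follows from [AB, BCKS], and (ii) appears in [Ke], where it is attributed to van den Berg.

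For dependent fields, the only proof we know is that of [DM]. It rests on a relative entropy bound for stopped sequences, a Russo-type inequality derived from Gaussian isoperimetry, and the OSSS inequality. Part (i) also needs a randomised exploration and the analysis of a differential inequality from [DRT]. Part (ii) also needs a conditional OSSS inequality, a lower bound on a conditional variance, and an algorithm that reconstructs a crossing event from interfaces.

Later simplifications of related results concern Bernoulli percolation. Vanneuville [Va] proved sharpness without differential inequalities. The paper [EGPS] simplifies the computation of the high-dimensional one-arm exponent, taking the entropy bound of [DM] as an input.

### What is new

We keep the plan of [DM], which is to bound the effect of a change of level from above and from below. The main change is that **we explore one event in order to study a different, nested event, supported far from where the exploration starts.**

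- For (i), this gives the inequality
$$\varepsilon\,\theta_\ell(m+R+C)\le C\,\theta_\ell(m)\,\theta_{\ell+\varepsilon}(R).$$
The mean-field bound follows by cancelling $\theta(\ell)$, which replaces the whole sharpness argument.
- For (ii), we use two rectangles that overlap in a square. All three additional ingredients listed above become unnecessary.
- The inequality $e^x\ge1+x$ replaces relative entropy (Lemma 3), and a rotation replaces isoperimetry (Lemma 4).

The lemmas are assembled from known ideas. The martingale in Lemma 3 comes from [OS]. It is used in [DM, Remark 2.6], but yields only an infinitesimal bound there. Lemma 4 combines three things:

- the resampling argument of [OSSS], in the two-function form used in percolation by Hutchcroft [Hu];
- the Maurey–Pisier rotation [Ps];
- the threshold functional of [Ri, MRV].

Both lemmas are proved in full.

Sections 2–4 contain the entire proof of Theorem 1. Section 5 shows that the same estimates cover unbounded range.

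**Theorem 2.** *Put $b_*=\beta-d/2$. Then $\eta_1\le d-1$, and the following hold.*

*(a) If $b_*>2d-1$, then $\eta_1\le\frac d3\big(1+\frac{d-1}{b_*}\big)$.*

*(b) If $b_*>d$ and $\theta(\ell_c+\varepsilon)\ge c\varepsilon$ for small $\varepsilon>0$, then $\eta_1\le d\big/\big(3-\frac{d-1}{b_*}\big)$.*

*(c) In the planar case, if $b_*>5/3$, then $\eta_1\le\min\{\frac13+\frac5{6b_*},\frac12\}$.*

This implies [DM, Theorem 1.8]:

- Part (a) improves their bound $d-2+\frac{(3d-4)(d+3)}{2\beta+d-4}$, proved for $d\ge3$ and $\beta>4d-4$.
- Part (b) improves their conditional bound, which is at least $\frac d3+\frac{(3d-2)(d-1)}{6b_*}$ and requires $\beta>2d-1$.
- Part (c) and the bound $d-1$ are the same as theirs.

For rapidly decaying $q$, part (a) gives $\eta_1\le d/3$ without assuming the mean-field bound. That bound is now known for several classes of fields of unbounded range; see [Se, Mu].

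### Standard facts used

We use the Cameron–Martin formula and the finiteness of $\ell_c$ [MS]. In the planar case we also use the following facts, as does [DM].

- **FKG** [Pt, RV]. Increasing crossing events are positively correlated.
- **RSW** [MV, KT]. For $R\ge1$, the set $\{f\ge0\}$ crosses an axis-parallel $R\times9R$ rectangle lengthwise with probability bounded away from $0$.
- We have $\ell_c\ge0$ [Al].
- Almost surely $\{f=0\}$ is a one-dimensional manifold (Bulinskaya's lemma [AT, §11.2]). This does not need $q\star q\ge0$.

## 2. One exploration and two lemmas

In Sections 2–4, $q$ is supported in $\Lambda_r$ for an integer $r\ge1$. Constants $c,C$ depend only on $d$, an upper bound for $\|q\|_2$, a lower bound for $\int q$, and, in Section 4, the RSW constant. We display powers of $r$ only for use in Section 5.

Partition $\mathbb X^d$ into *blocks* $z+[0,r)^d$ with $z\in r\mathbb Z^d$. Then $f=\sum_Sf_S$, where the fields $f_S=q\star(\mathbf 1_SW)$ are independent and continuous. Only the $3^d$ blocks meeting $x+\Lambda_r$ contribute to $f(x)$. For a compact box $B$, let $B^+$ be the union of the blocks meeting $B+\Lambda_r$.

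### The exploration

Fix a compact box $Q$, closed sets $U,U'\subset Q$, and $I=[-\ell,\infty)$ or $I=\{0\}$. A path is *open* if it lies in $Q\cap f^{-1}(I)$. Let
$$E=\{\text{an open path joins }U\text{ to }U'\}.$$

We *explore $E$ from $U$* by revealing the noise one block at a time. Call $x$ *known* once all blocks meeting $x+\Lambda_r$ are revealed. Call $x$ *reached* if it lies in $U$ or on an open path of known points starting in $U$. As long as some unrevealed block meets $x+\Lambda_{2r}$ for a reached point $x$, reveal the first such block in a fixed order.

Let $S_1,\dots,S_\tau$ be the revealed blocks, and let $\mathcal F_k$ be the completed $\sigma$-field generated by the first $k$ steps. Given $\mathcal F_k$, the noise in the unrevealed blocks has its original law.

At time $\tau$, every point within distance $r$ of a reached point is known. By induction along the path, every open path from $U$ then consists of reached points. Hence $E\in\mathcal F_\tau$.

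The block with corner $z$ is revealed only if $z+\Lambda_{3r}$ meets $U$ or an open path from $U$. Let $a(R)$ be the probability that a path in $f^{-1}(I)$ joins $\Lambda_1$ to $\{|x|\ge R\}$. Covering $\partial\Lambda_{3r}$ by translates of $\Lambda_1$ gives
$$\mathbb P\big(f^{-1}(I)\text{ joins }\Lambda_{3r}\text{ to }\{|x|\ge R+3r\}\big)\le Cr^{d-1}a(R).\tag{1}$$
Consequently, if $\operatorname{dist}(B,U)\ge R+5r$, then
$$\mathbb P(S\text{ is revealed})\le Cr^{d-1}a(R)\quad\text{for every block }S\subset B^+.\tag{2}$$

### A change of level has a small effect

**Lemma 3.** *Let $B$ be a box and put $h=(q\star\mathbf 1_{B^+})/\int q$, so that $h=1$ on $B$. Let $N$ be the expected volume of the revealed part of $B^+$. Then for every $\varepsilon>0$,*
$$\big|\mathbb P(f+\varepsilon h\in E)-\mathbb P(E)\big|\le\tfrac12\mathbb P(E)+C\varepsilon^2N.$$

*Proof.* Put $s=\varepsilon/\int q$. Let $J$ be the revealed part of $B^+$, let $V$ be its volume, and let $M=W(J)$. Since $M$ is a sum of martingale increments, $\mathbb EM=0$ and $\mathbb EM^2=\mathbb EV=N$.

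Adding $\varepsilon h$ to $f$ amounts to adding $s\mathbf 1_{B^+}$ to $W$. The Cameron–Martin density of this shift is $\prod_{S\subset B^+}e^{sW(S)-s^2r^d/2}$. Given $\mathcal F_\tau$, the unrevealed factors are independent with mean one. So
$$\mathbb P(f+\varepsilon h\in E)=\mathbb E[L\mathbf 1_E],\qquad L=e^{sM-s^2V/2},\qquad\mathbb EL=1.$$

Write $L=1+sM-s^2V/2+\Delta$. Then $\Delta\ge0$, and taking expectations gives $\mathbb E\Delta=s^2N/2$. Thus $\mathbb E[\Delta\mathbf 1_E]$ and $\mathbb E[\frac12s^2V\mathbf 1_E]$ both lie in $[0,s^2N/2]$. By Cauchy–Schwarz,
$$\big|\mathbb E[(L-1)\mathbf 1_E]\big|\le s\sqrt{\mathbb P(E)N}+\tfrac12s^2N\le\tfrac12\mathbb P(E)+s^2N.\qquad\square$$

### A change of level has a large effect

Given a nonempty family $\Gamma$ of paths in a box $B$, define its *threshold*
$$T(g)=\sup_{\gamma\in\Gamma}\min_{x\in\gamma}g(x).$$
This functional is nondecreasing and commutes with adding constants. It is therefore 1-Lipschitz in the uniform norm.

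**Lemma 4.** *Suppose that $T(f)\ge t$ on $E$, and that each block of $B^+$ is revealed with probability at most $\delta$. Then for every $\varepsilon>0$,*
$$\varepsilon\,\mathbb P(E)\,\mathbb P\big(T(f)\le t-\varepsilon\big)\le C\delta\,\mathbb P\big(T(f)>t-\varepsilon\big).$$

*Proof.* Let $F(g)$ be a smooth bounded function of finitely many values $g(x_i)$, $x_i\in B$, with bounded partial derivatives $\partial_iF\ge0$. We first show that
$$\operatorname{Cov}(\mathbf 1_E,F(f))\le C\delta\sum_i\mathbb E\,\partial_iF(f).\tag{3}$$

*Resampling.* Let $(f'_S)$ be an independent copy of $(f_S)$. Put $f^S=f-f_S+f'_S$ and
$$g_k=f+\sum_{j\le k}(f'_{S_j}-f_{S_j}),\qquad 0\le k\le\tau.$$
Given $\mathcal F_\tau$, the field $g_\tau$ has the law of $f$, so it is independent of $E$. Given $\mathcal F_{k-1}$, on the event $\{\tau\ge k,\ S_k=S\}$, the pair $(g_{k-1},g_k)$ has the law of $(f,f^S)$. Telescoping gives
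$$\operatorname{Cov}(\mathbf 1_E,F(f))=\mathbb E\big[\mathbf 1_E(F(g_0)-F(g_\tau))\big]\le\delta\sum_{S\subset B^+}\mathbb E|F(f)-F(f^S)|.$$

*Rotation.* The fields $u_\phi=f-f_S+f_S\cos\phi+f'_S\sin\phi$, for $0\le\phi\le\pi/2$, join $f$ to $f^S$. By rotation invariance, $(u_\phi,\partial_\phi u_\phi)$ has the law of the independent pair $(f,f'_S)$. Hence
$$\mathbb E|F(f)-F(f^S)|\le\frac\pi2\sum_i\mathbb E[\partial_iF(f)]\;\mathbb E|f'_S(x_i)|.$$
Since $\sum_S\mathbb E|f'_S(x)|\le3^d\|q\|_2$ for every $x$, this proves (3).

*Smoothing.* Take finitely many points $x_i\in B$ and a continuous partition of unity $(\rho_i)$ on $B$, with $\rho_i$ supported within distance $1/n$ of $x_i$. Convolve $y\mapsto T(\sum_iy_i\rho_i)$ with a smooth probability density supported in $\{|y|\le1/n\}$, and evaluate the result at $y_i=g(x_i)$. This defines a smooth nondecreasing function $T_n(g)$ of the values $g(x_i)$. It commutes with adding constants, so $\sum_i\partial_iT_n=1$. Also $T_n(f)\to T(f)$.

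Let $\psi$ be smooth, equal to $0$ on $(-\infty,t-\varepsilon]$ and to $1$ on $[t,\infty)$, with $0\le\psi'\le2/\varepsilon$. Apply (3) to $F=\psi\circ T_n$ and let $n\to\infty$. Since $\psi(T(f))=1$ on $E$, dominated convergence gives
$$\mathbb P(E)\,\mathbb E\big[1-\psi(T(f))\big]\le C\delta\,\mathbb E\,\psi'(T(f)).$$
The lemma follows from the choice of $\psi$. $\square$

## 3. Proof of Theorem 1(i)

In this section $m$ and $R$ are positive integers.

**Step 1: explore inwards.** We claim that for every $\ell$ and $0<\varepsilon\le1$,
$$\varepsilon\,\theta_\ell(m+R+5r)\le Cr^{d-1}\,\theta_\ell(m)\,\theta_{\ell+\varepsilon}(R).\tag{4}$$

Let $Q=\Lambda_{m+R+5r}$, and let $E$ be the event that $\{f+\ell\ge0\}$ joins $\partial Q$ to $\Lambda_1$. Explore it from $\partial Q$. Let $T$ be the threshold of the paths in $B=\Lambda_R$ from $\Lambda_1$ to $\partial\Lambda_R$. Then $T(f)\ge-\ell$ on $E$, and
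$$p:=\mathbb P(T(f)>-\ell-\varepsilon)\le\theta_{\ell+\varepsilon}(R).$$
Lemma 4 and (2) give $\varepsilon\,\mathbb P(E)(1-p)\le Cr^{d-1}\theta_\ell(m)\,p$. Adding the trivial bound $\varepsilon\,\mathbb P(E)\,p\le\theta_\ell(m)\,p$ proves (4).

Now take $\ell=\ell_c+\varepsilon$, let $m,R\to\infty$, and cancel $\theta(\ell)>0$. After renaming $2\varepsilon$ as $\varepsilon$, we obtain the mean-field bound
$$\theta(\ell_c+\varepsilon)\ge c\,r^{1-d}\,\varepsilon\qquad(0<\varepsilon\le1).\tag{5}$$

**Step 2: explore outwards.** This step follows [DM]. Suppose that $R\ge r$, $0<\eta<d/2$, and $\theta_\ell(s)\le As^{-\eta}$ for $1\le s\le R$. We claim that for every $\varepsilon>0$,
$$\theta_{\ell+\varepsilon}(R)\le C_{A,\eta}\big(R^{-\eta}+\varepsilon^2r^d+\varepsilon^2r^{d-1}R^{d-2\eta}\big).\tag{6}$$

Take $Q=B=\Lambda_R$, and explore from $\Lambda_1$ the event that $\{f+\ell\ge0\}$ joins $\Lambda_1$ to $\partial Q$. Suppose that a block with corner $z$, where $|z|\ge20r$, is revealed. Then $\{f+\ell\ge0\}$ joins

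- $\Lambda_1$ to $\{|x|\ge|z|/4\}$, and
- $z+\Lambda_{3r}$ to $\{|x-z|\ge|z|/4+3r\}$.

These two events depend on $f$ in boxes more than $2r$ apart, so they are independent. By (1),
$$N\le Cr^d+Cr^{2d-1}\sum_{\substack{z\in r\mathbb Z^d\\20r\le|z|\le3R}}\theta_\ell(|z|/4)^2\le C_{A,\eta}\big(r^d+r^{d-1}R^{d-2\eta}\big).$$
Lemma 3 now gives (6).

**Step 3: compare.** Suppose that $\eta_1>d/3$, and choose $\eta$ with $d/3<\eta<\min\{\eta_1,d/2\}$. Then $\theta_{\ell_c}(s)\le As^{-\eta}$ for some $A$ and all $s\ge1$. With $\varepsilon=R^{-d/3}$, inequalities (5) and (6) give
$$R^{-d/3}=O\big(R^{-\eta}+R^{-2d/3}+R^{d/3-2\eta}\big)=o(R^{-d/3}),$$
a contradiction. $\square$

*Remark.* Inequality (4) also gives the subcritical exponential decay in [DM, Theorem 1.16]. If $\ell+\varepsilon<\ell_c$, choose $R$ with $Cr^{d-1}\theta_{\ell+\varepsilon}(R)\le\varepsilon/2$ and iterate in $m$.

## 4. Proof of Theorem 1(ii)

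By monotonicity we may assume $R\ge7r$. Let $\lambda(R)$ be the probability that a path in $\{f=0\}$ joins $\Lambda_1$ to $\partial\Lambda_R$. Let $B=[0,R]^2$, and let $T$ be the threshold of the bottom-to-top crossings of $B$. Define
$$E=\{\{f=0\}\text{ crosses }[0,R]\times[-2R,R]\text{ from bottom to top}\},$$
$$E'=\{\{f=0\}\text{ crosses }[-2R,R]\times[0,R]\text{ from left to right}\}.$$
Explore $E$ from the bottom side and $E'$ from the left side. By (2), each exploration reveals any given block of $B^+$ with probability at most
$$\delta:=Cr\lambda(R).$$

**Both events have probability at least some $c_0>0$.** By RSW and independence, with probability at least $c_0$, the left third of the first rectangle is crossed vertically by $\{f\ge0\}$ and its right third by $\{f\le0\}$. Every left-to-right path in the rectangle then meets $\{f=0\}$. By planar duality, a connected subset of $\{f=0\}$ joins the bottom to the top inside the rectangle. A connected subset of a one-dimensional manifold is path-connected, so $E$ occurs. By symmetry, $\mathbb P(E')=\mathbb P(E)\ge c_0$.

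**Apply Lemma 3 to $E'$.** Here $N\le CR^2\delta$. So for $\varepsilon=c/(R\sqrt\delta)$ with $c$ small,
$$\mathbb P(f+\varepsilon h\in E')\ge c_0/4.$$
On this event $f=-\varepsilon$ along a left-to-right crossing of $B$. Every bottom-to-top crossing of $B$ meets that crossing. Hence $\mathbb P(T(f)\le-\varepsilon)\ge c_0/4$.

**Apply Lemma 4 to $E$.** Since $T(f)\ge0$ on $E$, we get $\varepsilon c_0^2/4\le C\delta$. This says that $R^2\delta^3\ge c$, that is,
$$\lambda(R)\ge c\,r^{-1}R^{-2/3}.\tag{7}$$

A path in $\{f=0\}$ lies in both $\{f\ge0\}$ and $\{f\le0\}$. By FKG, the symmetry $f\mapsto-f$, and $\ell_c\ge0$,
$$\lambda(R)\le\theta_0(R)^2\le\theta_{\ell_c}(R)^2.$$
Together with (7), this completes the proof of Theorem 1. $\square$

## 5. Unbounded range: proof of Theorem 2

### Truncation

We truncate as in [MV, DM]. Fix $b\in(d/2,b_*)$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth and symmetric, equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. For a large integer $r$, put
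$$\bar f=\big(q\,\chi(\cdot/r)\big)\star W,\qquad\varepsilon=r^{-b}.$$
Bars denote quantities defined from $\bar f$. The constants of Sections 2–3 for $\bar f$ are uniform in large $r$.

The stationary Gaussian field $f-\bar f$ has variance $O(r^{-2b_*})$, and so does its gradient if $\mathbb X=\mathbb R$. Hence $\mathbb E\sup_{\Lambda_1}|f-\bar f|^p=O(r^{-pb_*})$ for every $p>d$; in the continuous case this uses the Sobolev inequality. Markov's inequality and a union bound give, for every fixed $K$,
$$\mathbb P\Big(\sup_{\Lambda_{r^K}}|f-\bar f|>\varepsilon\Big)=O(r^{-K}).\tag{8}$$
All scales below are bounded by a fixed power of $r$, so this error is negligible.

Let $G$ be an increasing event depending on a box $B$ of side $O(R)$, where $R\ge r$. Then, uniformly in $G$,
$$\mathbb P(f\in G),\quad\mathbb P(f+\varepsilon\in G),\quad\mathbb P(\bar f\in G)\quad\text{differ by }O(\varepsilon R^{d/2}).\tag{9}$$
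Indeed, up to the error (8), all three lie between $\mathbb P(\bar f-\varepsilon\in G)$ and $\mathbb P(\bar f+2\varepsilon\in G)$. By the Cameron–Martin formula, adding $s\mathbf 1_{B^+}$ to $W$ changes any probability by at most $|s|\operatorname{vol}(B^+)^{1/2}$.

### The bound $d-1$

This is the classical bootstrap. Let $p_\ell(R)$ be the probability that $\{f+\ell\ge0\}$ joins $\Lambda_R$ to $\partial\Lambda_{2R}$.

Cover $\partial\Lambda_{10R}$ and $\partial\Lambda_{20R}$ by boundedly many translates of $\Lambda_R$ centred on them. A crossing at scale $10R$ forces crossings at scale $R$ around one box of each family. With $r=R$, these two crossings are independent for $\bar f$. So (9) gives, uniformly in $\ell$,
$$p_\ell(10R)\le C_1p_\ell(R)^2+O(R^{d/2-b}).$$

If $p_\ell(R)\le1/(2C_1)$ for one sufficiently large $R$, iteration gives $p_\ell(10^kR)\to0$, and so $\theta(\ell)=0$. Hence $p_{\ell_c+\varepsilon}(R)>1/(2C_1)$ for all large $R$. By (9), $p_{\ell_c}(R)\ge c$. A union bound over $\partial\Lambda_R$ yields
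$$\theta_{\ell_c}(R)\ge cR^{1-d}.\tag{10}$$

### Parts (a) and (b)

Put $\kappa=d-1$ in case (a) and $\kappa=0$ in case (b). We may assume $\eta_1>0$. Choose
$$d+\kappa<b<b_*,\qquad0<\eta<\min\{\eta_1,d/2\},\qquad\sigma>(b+\kappa)/\eta,$$
and let $R=\lceil r^\sigma\rceil$. Note that $\sigma>2$. We claim that for large $r$,
$$\bar\theta_{\ell_c+2\varepsilon}(R)\ge c\,\varepsilon\,r^{-\kappa}.\tag{11}$$

In case (b), this follows from the hypothesis and (8). In case (a), apply (4) to $\bar f$ at level $\ell_c+\varepsilon$. If $Cr^{d-1}\bar\theta_{\ell_c+2\varepsilon}(R)\le\varepsilon/2$, then $R$ iterations give $\bar\theta_{\ell_c+\varepsilon}(2R^2)\le2^{-R}$. This contradicts (8) and (10), so (11) holds.

By (8) and the choice of $\eta$, we have $\bar\theta_{\ell_c-\varepsilon}(s)\le As^{-\eta}$ for $1\le s\le R$, with $A$ independent of $r$. Apply (6) to $\bar f$ at level $\ell_c-\varepsilon$ with increment $3\varepsilon$. Comparing with (11),
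$$r^{-b-\kappa}=O\big(r^{-\sigma\eta}+r^{d-2b}+r^{d-1-2b+\sigma(d-2\eta)}\big).$$
The first two terms on the right are $o(r^{-b-\kappa})$. Hence $-b-\kappa\le d-1-2b+\sigma(d-2\eta)$. Letting $\sigma\downarrow(b+\kappa)/\eta$ gives
$$\eta\le\frac{d(b+\kappa)}{3b+\kappa-d+1}.$$
The right side is less than $d/2$, so it also bounds $\eta_1$. Now let $b\uparrow b_*$.

### Part (c)

Choose $5/3<b<b_*$ and $r=\lceil R^{5/(3b)}\rceil$. Then $r=o(R)$ and $\varepsilon R\le R^{-2/3}$.

By (9), the RSW bound at scale $R$ holds for $\bar f$. The proof of (7) used positive correlations only through that bound, so (7) holds for $\bar f$. Also, $\mathbb P(\bar f\in E)\ge c_0$ and a union bound along the bottom side give $\bar\lambda(R)\ge c/R$.

Outside the event in (8), a path in $\{\bar f=0\}\cap\Lambda_R$ lies in $\{|f|\le\varepsilon\}$. So FKG for $f$, followed by (9), gives
$$c\max\{r^{-1}R^{-2/3},R^{-1}\}\le\theta_\varepsilon(R)^2\le\big(\theta_0(R)+CR^{-2/3}\big)^2.$$
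Therefore $\theta_{\ell_c}(R)\ge\theta_0(R)\ge c\max\{R^{-1/3-5/(6b)},R^{-1/2}\}$ for large $R$. Let $b\uparrow b_*$. $\square$

## References

[AB] M. Aizenman, D. Barsky, Sharpness of the phase transition in percolation models, *Comm. Math. Phys.* 108 (1987).

[Al] K. Alexander, Boundedness of level lines for two-dimensional random fields, *Ann. Probab.* 24 (1996).

[AT] R. Adler, J. Taylor, *Random Fields and Geometry*, Springer, 2007.

[BCKS] C. Borgs, J. Chayes, H. Kesten, J. Spencer, Uniform boundedness of critical crossing probabilities implies hyperscaling, *Random Structures Algorithms* 15 (1999).

[DM] V. Dewan, S. Muirhead, Upper bounds on the one-arm exponent for dependent percolation models, arXiv:2102.12123.

[DRT] H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, *Ann. of Math.* 189 (2019).

[EGPS] D. van Engelenburg, C. Garban, R. Panis, F. Severo, One-arm exponents of high-dimensional percolation revisited, arXiv:2510.21595.

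[Hu] T. Hutchcroft, New critical exponent inequalities for percolation and the random cluster model, *Probab. Math. Phys.* 1 (2020).

[Ke] H. Kesten, Scaling relations for 2D-percolation, *Comm. Math. Phys.* 109 (1987).

[KT] L. Köhler-Schindler, V. Tassion, Crossing probabilities for planar percolation, arXiv:2011.04618.

[MRV] S. Muirhead, A. Rivera, H. Vanneuville, The phase transition for planar Gaussian percolation models without FKG, arXiv:2010.11770.

[MS] S. Molchanov, A. Stepanov, Percolation in random fields I, II, *Theor. Math. Phys.* 55 (1983).

[Mu] S. Muirhead, Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition, arXiv:2206.10724.

[MV] S. Muirhead, H. Vanneuville, The sharp phase transition for level set percolation of smooth planar Gaussian fields, *Ann. Inst. H. Poincaré Probab. Stat.* 56 (2020).

[OS] R. O'Donnell, R. Servedio, Learning monotone decision trees in polynomial time, *SIAM J. Comput.* 37 (2007).

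[OSSS] R. O'Donnell, M. Saks, O. Schramm, R. Servedio, Every decision tree has an influential variable, *FOCS* 2005.

[Ps] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Lecture Notes in Math.* 1206, Springer, 1986.

[Pt] L. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* 10 (1982).

[Ri] A. Rivera, Talagrand's inequality in planar Gaussian field percolation, *Electron. J. Probab.* 26 (2021).

[RV] A. Rivera, H. Vanneuville, Quasi-independence for nodal lines, *Ann. Inst. H. Poincaré Probab. Stat.* 55 (2019).

[Se] F. Severo, Sharp phase transition for Gaussian percolation in all dimensions, arXiv:2105.05219.

[Va] H. Vanneuville, Sharpness of Bernoulli percolation via couplings, arXiv:2201.08223; Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison, arXiv:2304.12110.
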